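\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\setlist[enumerate,1]{label={\upshape(\alph*)},ref=\alph*}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\RP}{\R\mathrm{P}^1}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\angle}{\measuredangle}

\begin{document}

\title[Oseledets angles by elementary means]{The angle between Oseledets spaces, by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bochi and Lessa proved that the Oseledets angle of an i.i.d.\ product of $2\times 2$ matrices is log-integrable when the second moment is finite. We deduce this directly from the Oseledets theorem by means of one stopping time, with no large deviation estimates and no classification of semigroups. We also give short proofs of their three companion results: a first moment is not enough, and the joint distribution of the Oseledets spaces can be prescribed, both for measurable cocycles and, under a necessary gap condition, for bounded ones. The last two results come from a single construction based on Rokhlin's lemma.
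\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Oseledets angle}

Consider an ergodic automorphism $T$ of a probability space $(\Omega,\mu)$ and a measurable map $F \colon \Omega \to \GL_2(\R)$. The products $F^{(n)}$, $n\in\Z$, of the \emph{cocycle} $(T,F)$ are defined by $F^{(0)} = \mathrm{Id}$ and $F^{(n+1)} = (F \circ T^n) F^{(n)}$. The cocycle is \emph{log-integrable} if $\log\max(\|F\|,\|F^{-1}\|) \in L^1(\mu)$. It then has Lyapunov exponents $\lambda_1 \ge \lambda_2$, whose sum is $\int \log|\det F| \, d\mu$. When $\lambda_1>\lambda_2$, the Oseledets theorem \cite{oseledets,Viana} gives, almost everywhere, a measurable splitting $\R^2 = \E_1(\omega) \oplus \E_2(\omega)$ into lines such that $F(\omega)\E_i(\omega) = \E_i(T\omega)$ and
\begin{equation}\label{e.oseledets}
\lim_{n \to \pm\infty} \frac1n \log \|F^{(n)}(\omega) v\| = \lambda_i \quad \text{for all nonzero } v \in \E_i(\omega) \, .
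\end{equation}
For two lines, or two nonzero vectors, we write
\[
D(u,v) \coloneqq -\log \sin \angle(u,v) \in [0,\infty] \, .
\]

Bochi and Lessa \cite{BL} asked whether $D(\E_1,\E_2)$ is integrable, and answered with four theorems. The purpose of this note is to simplify the proofs, above all that of the second moment criterion (Theorem~\ref{t.integrable}). All four statements below are theirs. We prove each of them in full, without using any result of \cite{BL}.

\subsection{Products of i.i.d.\ matrices}\label{ss.iid}

Given a Borel probability measure $\nu$ on $\GL_2(\R)$, let $\mu = \nu^{\otimes\Z}$, let $\sigma$ be the shift on sequences $\omega = (g_n)_{n\in\Z}$, and let $F(\omega) = g_0$. We call $(\sigma,F)$ the \emph{i.i.d.\ product} with law $\nu$. The \emph{$q$-th moment} of $\nu$ is $\int [\log\max(\|g\|,\|g^{-1}\|)]^q \, d\nu(g)$.

By \eqref{e.oseledets}, the line $\E_2$ is singled out by its forward growth rate and the line $\E_1$ by its backward growth rate. Hence $\E_2$ is a function of $(g_n)_{n\ge0}$ and $\E_1$ is a function of $(g_n)_{n<0}$. In particular, the two lines are independent.

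\begin{theorem}\label{t.nonintegrable}
Some i.i.d.\ product with finite first moment satisfies $\lambda_1>\lambda_2$ and $\int D(\E_1,\E_2) \, d\mu = \infty$.
\end{theorem}

We keep the example of \cite{BL} and only shorten its verification.

\subsection{The second moment criterion}

One more moment reverses the conclusion.

\begin{theorem}\label{t.integrable}
Every i.i.d.\ product with finite second moment and $\lambda_1>\lambda_2$ satisfies $\int D(\E_1,\E_2) \, d\mu < \infty$.
\end{theorem}

The proof in \cite{BL} has four cases, according to the finite sets of lines preserved by the support of $\nu$. The strongly irreducible case is deduced from the log-regularity theorem of Benoist and Quint \cite[Proposition~4.5]{BQ}, which rests on large deviation estimates for martingales. One can instead quote a stronger theorem of P\'eneau \cite{Peneau}, proved by the pivoting technique. The triangular case uses a theorem of Kiefer and Wolfowitz \cite{KW} on the maximum of a random walk.

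Our argument needs none of these results and treats all semigroups alike. We follow a vector for as long as it grows at a definite exponential rate, and start afresh when it fails to do so. Unless $\E_2$ is constant, each attempt lasts forever with probability at least some $p>0$. Each attempt also contributes a bounded amount, on average, to the quantity $D(\,\cdot\,,\E_2)$. The expected total is therefore finite.

\subsection{Prescribing the Oseledets data}

Let $\X$ be the space of pairs $x = (x_1,x_2)$ of distinct lines in $\R^2$, and put $s(x) \coloneqq \sin\angle(x_1,x_2)$. In the next two theorems, $T$ is an ergodic automorphism of a non-atomic Lebesgue probability space $(\Omega,\mu)$, $r_1>r_2$ are real numbers, and $\eta$ is a Borel probability measure on $\X$. We say that $F$ \emph{realizes} $(r_1,r_2,\eta)$ if the cocycle $(T,F)$ is log-integrable, its Lyapunov exponents are $r_1,r_2$, and the pair $(\E_1,\E_2)$ has distribution~$\eta$.

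\begin{theorem}\label{t.flexible}
For every locally bounded $N \colon \GL_2(\R) \to \R$ with $N(g) \ge \log\max(\|g\|,\|g^{-1}\|)$, some $F$ with $\int N \circ F \, d\mu < \infty$ realizes $(r_1,r_2,\eta)$.
\end{theorem}

The measure $\eta$ has \emph{bounded gap} if, for some $\epsilon>0$, there are no sets $A,B \subseteq \X$ of positive measure with $\eta(A\cup B)=1$ and $s(x) < \epsilon s(y)$ for all $x\in A$, $y\in B$. As observed in \cite{BL}, this condition is necessary in the next statement.

\begin{theorem}\label{t.bounded}
If $\eta$ has bounded gap, then some $F$ with values in a compact subset of $\GL_2(\R)$ realizes $(r_1,r_2,\eta)$.
\end{theorem}

In \cite{BL}, these theorems require two different skyscrapers. Both are supplied by the Alpern--Prasad theorem \cite{AP}, which prescribes the exact measures of infinitely many towers. We use one construction for both theorems, and it needs only ordinary Rokhlin towers, which are allowed to overlap. The exact distribution is obtained afterwards, by sorting.

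\subsection{Organization of the paper}

Theorems~\ref{t.nonintegrable} and~\ref{t.integrable} are proved in Section~\ref{s.iid}, and Theorems~\ref{t.flexible} and~\ref{t.bounded} in Section~\ref{s.general}. These sections can be read in either order. Section~\ref{s.comments} discusses the origin of the ideas and related work.

\section{First and second moments}\label{s.iid}

\subsection{Preparations}

Theorem~\ref{t.integrable} requires two elementary estimates. Recall that a $2\times2$ matrix of determinant $\pm1$ satisfies $\|g^{-1}\| = \|g\| \ge 1$.

\begin{lemma}[Two vectors]\label{l.vectors}
Let $g_0,g_1,\dots \in \GL_2(\R)$ have determinant $\pm1$. Starting from unit vectors $u_0$, $v_0$, put $u_{n+1} \coloneqq g_n u_n$, $v_{n+1} \coloneqq g_n v_n$, and $s_n \coloneqq \sin\angle(u_n,v_n)$. Then, for all $m \ge 0$,
\begin{gather}
\|u_m\| \, \|v_m\| \, s_m = s_0 \, , \label{e.area} \\
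1 \le \frac{\|v_m\|}{\|u_m\|} + s_0 \sum_{n=0}^{m-1} \frac{\|g_n\|^2}{\|u_n\|^2} \, . \label{e.telescope}
\end{gather}
\end{lemma}

\begin{proof}
Identity \eqref{e.area} says that area is preserved. Write $v_{n+1} = t u_{n+1} + w$ with $w \perp u_{n+1}$. Then $|t| \le \|v_{n+1}\|/\|u_{n+1}\|$ and, by \eqref{e.area},
\[
\|w\| = \frac{s_0}{\|u_{n+1}\|} \le \frac{s_0 \|g_n\|}{\|u_n\|} \, .
\]
Since $v_n = t u_n + g_n^{-1} w$, we get
\[
\frac{\|v_n\|}{\|u_n\|} \le \frac{\|v_{n+1}\|}{\|u_{n+1}\|} + s_0 \frac{\|g_n\|^2}{\|u_n\|^2} \, .
\]
Summing over $0 \le n<m$ gives \eqref{e.telescope}.
\end{proof}

\begin{lemma}[A random series]\label{l.series}
Let $c>0$, and let $\psi_0,\psi_1,\dots \in L^2(\mu)$ be nonnegative and identically distributed. Then $\log \sum_{n\ge0} e^{\psi_n - 2cn}$ is integrable.
\end{lemma}

\begin{proof}
The series lies between $1$ and $e^Y/(1-e^{-c})$, where $Y \coloneqq \sum_{n \ge 0} (\psi_n - cn)^+$. Moreover,
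\[
\int Y \, d\mu = \int \sum_{n\ge0} (\psi_0 - cn)^+ \, d\mu \le \int \psi_0 \Big(1 + \frac{\psi_0}{c}\Big) \, d\mu < \infty \, . \qedhere
\]
\end{proof}

\subsection{Proofs of the theorems}

We use the notation of Subsection~\ref{ss.iid}.

\begin{proof}[Proof of Theorem~\ref{t.nonintegrable}]
Following \cite{BL}, take i.i.d.\ variables $\psi_n \ge 0$ that are integrable but not square-integrable, and let
\[
g_n = \begin{pmatrix} e^{-1} & e^{\psi_n} \\ 0 & 1 \end{pmatrix} .
\]
The first moment is finite. The horizontal axis is contracted by the factor $e^{-1} = \det g_n$, so $\lambda_1 = 0$, $\lambda_2 = -1$, and $\E_2$ is horizontal. Thus $\E_1$ is spanned by a vector $(X,1)$, where $X$ is independent of $\psi_0$ and
\[
X \circ \sigma = e^{-1} X + e^{\psi_0} \, .
\]
If $X \le 0$ then $X\circ\sigma \ge X+1$, and if $X>0$ then $X\circ\sigma>1$. So almost every orbit ends up in the set $[X>1]$ and stays there, which forces this set to have full measure.

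The function $W \coloneqq \log X$ satisfies $0 < W \le D(\E_1,\E_2)$ and $W\circ\sigma \ge \max(W-1,\psi_0)$. Therefore,
\[
\mu[W>k] = \mu[W\circ\sigma>k] \ge \mu[W>k+1] + \mu[W\le k+1] \, \mu[\psi_0>k] \, .
\]
For all large integers $k$, this gives $\mu[k<W\le k+1] \ge \frac12 \mu[\psi_0>k]$. Multiply by $k$ and sum. As $\psi_0 \notin L^2(\mu)$, we obtain $\int W \, d\mu = \infty$.
\end{proof}

The criterion is a consequence of the following uniform bound.

\begin{proposition}\label{p.uniform}
Under the hypotheses of Theorem~\ref{t.integrable}, if $\E_2$ is not almost surely constant, then
\[
\sup_{u \ne 0} \int D(u,\E_2) \, d\mu < \infty \, .
\]
\end{proposition}

\begin{proof}
Dividing each $g_n$ by $|\det g_n|^{1/2}$ preserves the hypotheses and the Oseledets spaces. So we assume that $|\det g_n|=1$, and hence $\lambda_2<0$. Fix $0<c<-\lambda_2$. Let $u_0$ be a non-random unit vector, let $v_0$ be a unit vector in $\E_2(\omega)$, and define $u_n$, $v_n$, $s_n$ as in Lemma~\ref{l.vectors}. By \eqref{e.oseledets},
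\[
K \coloneqq \sup_{n\ge0} e^{cn}\|v_n\| < \infty \quad \text{almost surely.}
\]

\emph{The stopping time.}
Since $\E_2$ is not constant, there are disjoint closed arcs $I_1,I_2 \subset \RP$ and numbers $K_0 \ge 1$, $p>0$ such that
\[
\mu[\E_2 \in I_i, \ K \le K_0] \ge p \quad \text{for } i=1,2 \, .
\]
No line is close to both arcs. So there is $\delta\in(0,1)$, independent of $u_0$, such that $\mu[s_0 \ge \delta K] \ge p$. Define
\[
\tau \coloneqq \inf\{ n \ge 0 : \|u_n\| < \delta e^{cn} \} \in \{1,2,\dots,\infty\} \, .
\]
By \eqref{e.area}, we have $\|u_n\| \ge s_0/\|v_n\| \ge s_0 e^{cn}/K$ for all $n \ge 0$. Hence
\begin{equation}\label{e.success}
\mu[\tau=\infty] \ge p \, .
\end{equation}

\emph{The cost of one attempt.}
Let
\[
Z \coloneqq \delta^{-2} \sum_{n\ge0} e^{-2cn} \|g_n\|^2 \ge 1 \, .
\]
This function does not depend on $u_0$, and $\log Z$ is integrable by Lemma~\ref{l.series}. By the definition of $\tau$,
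\[
\sum_{0 \le n<\tau} \frac{\|g_n\|^2}{\|u_n\|^2} \le Z \, .
\]
If $\tau=\infty$, then $\|v_m\|/\|u_m\| \to 0$, so \eqref{e.telescope} gives $1 \le s_0 Z$. If $\tau<\infty$, take $m=\tau$ in \eqref{e.telescope}, multiply by $s_\tau \le 1$, and use \eqref{e.area}:
\[
s_\tau \le \frac{s_0}{\|u_\tau\|^2} + s_0 Z \le s_0 \frac{\|g_{\tau-1}\|^2}{\|u_{\tau-1}\|^2} + s_0 Z \le 2 s_0 Z \, .
\]
As $v_n$ spans $\E_2\circ\sigma^n$, we have shown that, almost surely,
\begin{equation}\label{e.restart}
D(u_0,\E_2) \le \log(2Z) + \sum_{n\ge1} \mathbf{1}_{[\tau=n]} \, D(u_n,\E_2\circ\sigma^n) \, .
\end{equation}
(Infinite values are allowed: if $s_0=0$, then $\tau<\infty$ and $s_\tau=0$.)

\emph{Starting afresh.}
Fix $R>0$. Inequality \eqref{e.restart} remains true with $D_R \coloneqq \min(D,R)$ in place of $D$. Let
\[
a_R \coloneqq \sup_{u\ne0} \int D_R(u,\E_2) \, d\mu \le R \, .
\]
The event $[\tau=n]$ and the vector $u_n$ are determined by $g_0,\dots,g_{n-1}$. The line $\E_2\circ\sigma^n$ is independent of these matrices and has the same distribution as $\E_2$. So the $n$-th term of the truncated sum has integral at most $\mu[\tau=n] \, a_R$. Integrating, using \eqref{e.success}, and taking the supremum over $u_0$, we find
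\begin{equation}\label{e.closing}
a_R \le \int \log(2Z) \, d\mu + (1-p) \, a_R \, .
\end{equation}
Thus $a_R \le p^{-1}\int\log(2Z)\,d\mu$ for every $R$, and we conclude by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.integrable}]
If both Oseledets lines are almost surely constant, there is nothing to prove. Replacing $(g_n)$ by $(g_{-n-1}^{-1})$ preserves the hypotheses and exchanges the two lines, so we may assume that $\E_2$ is not constant. Since $\E_1$ and $\E_2$ are independent, $\int D(\E_1,\E_2)\,d\mu$ is at most the supremum in Proposition~\ref{p.uniform}.
\end{proof}

\section{Realization of Oseledets data}\label{s.general}

Throughout this section, $T$ is an ergodic automorphism of a non-atomic Lebesgue probability space $(\Omega,\mu)$, and relations between functions or sets are understood modulo null sets. We use two textbook facts.

The first is Rokhlin's lemma \cite{Petersen}: for all $h \ge 1$ and $a\in(0,1)$, there is a \emph{tower} of height $h$ and measure $a$, that is, a union of disjoint \emph{floors} $A,TA,\dots,T^{h-1}A$ with total measure $a$. (The usual statement gives measure at least $a$; shrink $A$ to get equality.)

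The second is that the restriction of $\mu$ to a set of positive measure can be pushed forward onto any Borel measure of the same mass on $\R$ or on~$\X$. For $\R$, identify the set with an interval and use the inverse distribution function. The case of $\X$ follows because $\X$ is Borel isomorphic to $\R$.

\subsection{Construction of slowly varying labels}

We first build a slowly varying function with a very heavy tail, and then correct its distribution.

\begin{lemma}[A heavy tail]\label{l.tail}
Let $1>q_1>q_2>\cdots$ tend to $0$, and let $m_1,m_2,\dots$ be positive integers. There is a measurable $d \colon \Omega \to \{0,1,2,\dots\}$ such that:
\begin{enumerate}
\item\label{i.lip} $|d\circ T - d| \le 1$;
\item\label{i.thin} $\mu[d=n] \le 2/(n+1)$ for all $n \ge 0$;
\item\label{i.tail} $\mu[d>m_j] > q_j$ for all $j \ge 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose indices $1=j_1<j_2<\cdots$ and $\gamma>1$ with $\gamma\sum_k q_{j_k}<1$, and put $M_k \coloneqq \max\{m_j : j<j_{k+1}\}$. For each $k$, take a tower of measure $\gamma q_{j_k}$, so tall that it still has measure greater than $q_{j_k}$ when its top $M_k$ and bottom $M_k$ floors are removed. The set $B$ of points lying in none of the towers has positive measure. By ergodicity,
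\[
d(\omega) \coloneqq \min\{ |n| : n \in \Z, \ T^n\omega \in B \}
\]
is finite almost everywhere, and it clearly satisfies (\ref{i.lip}). On the middle floors of the $k$-th tower we have $d>M_k$, which gives (\ref{i.tail}) for $j_k \le j<j_{k+1}$.

For $n \ge 0$, let $H_n$ be the set of points whose forward orbit is in $B$ for the first time at time $n$. These sets are disjoint and $TH_{n+1}\subseteq H_n$, so $\mu(H_n)\le 1/(n+1)$. The same holds for the sets $H_n'$ defined using $T^{-1}$. Since $[d=n] \subseteq H_n \cup H_n'$, we get (\ref{i.thin}).
\end{proof}

\begin{lemma}[Labels]\label{l.labels}
Let $p_0,p_1,\dots$ be positive numbers with sum $1$, and let $\epsilon_1,\epsilon_2,\dots$ be positive. There is a measurable $\ell \colon \Omega\to\{0,1,2,\dots\}$ such that $\mu[\ell=j]=p_j$ for all $j \ge 0$, $|\ell\circ T-\ell|\le1$, and, for all $j\ge1$, the set
\[
C_j \coloneqq \{\omega : \text{exactly one of } \ell(\omega), \, \ell(T\omega) \text{ is at least } j \}
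\]
has measure at most $\epsilon_j$.
\end{lemma}

\begin{proof}
Put $q_j \coloneqq \sum_{i\ge j}p_i$. For $j \ge 1$, choose $m_j$ with $4/m_j<\min(p_j,\epsilon_j)$, and let $d$ be given by Lemma~\ref{l.tail}. We sort the points of $\Omega$ by the value of $d$. Precisely, take a uniformly distributed $U \colon \Omega\to(0,1)$ that maps each set $[d=n]$ into the interval with endpoints $\mu[d>n]$ and $\mu[d\ge n]$, and let $\ell \coloneqq j$ where $q_{j+1}\le U<q_j$. Then $\mu[\ell=j]=p_j$.

For $j\ge1$, let $n_j$ be the least $n$ with $\mu[d>n]\le q_j$. By construction,
\begin{equation}\label{e.sandwich}
[d>n_j] \subseteq [\ell\ge j] \subseteq [d\ge n_j] \, .
\end{equation}
By (\ref{i.tail}) we have $n_j>m_j$, so (\ref{i.thin}) gives
\begin{equation}\label{e.thin}
\mu[d=n] \le 2/m_j \quad \text{for all } n\ge n_j \, .
\end{equation}

If $\omega\in C_j$, then by \eqref{e.sandwich} one of $d(\omega)$, $d(T\omega)$ is at most $n_j$ and the other is at least $n_j$. By (\ref{i.lip}), one of them equals $n_j$. Hence $\mu(C_j)\le 4/m_j<\epsilon_j$.

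Finally, suppose that some $j$ lies strictly between $\ell(\omega)$ and $\ell(T\omega)$ on a set of positive measure. There, one of $d(\omega)$, $d(T\omega)$ is at most $n_j$ and the other is at least $n_{j+1}$, so $n_{j+1}\le n_j+1$. Now \eqref{e.sandwich} and \eqref{e.thin} give
\[
p_j \le \mu[n_j\le d\le n_{j+1}] \le 4/m_j < p_j \, ,
\]
a contradiction. Therefore $|\ell\circ T-\ell|\le1$.
\end{proof}

\subsection{A cocycle with a given splitting}

Fix $r_1$, $r_2$, and $\eta$. Cut $\X$ into the shells $[2^{-k-1}<s\le2^{-k}]$, $k = 0,1,\dots$. Let $k_0<k_1<\cdots$ be the finite or infinite list of those $k$ whose shell has positive $\eta$-measure. Call these shells $\X_0,\X_1,\dots$, and put $p_j \coloneqq \eta(\X_j)$.

\begin{lemma}\label{l.cocycle}
There is a constant $C \ge 1$, depending only on $(r_1,r_2,\eta)$, with the following property. For every measurable $\ell \colon \Omega \to \{0,1,2,\dots\}$ with distribution $(p_j)$, there is a measurable $F \colon \Omega \to \GL_2(\R)$ such that
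\begin{equation}\label{e.size}
\|F^{\pm1}\| \le C \, 2^{|k_{\ell\circ T}-k_\ell|} \, ,
\end{equation}
and which realizes $(r_1,r_2,\eta)$ provided it is log-integrable.
\end{lemma}

\begin{proof}
For $x\in\X$, choose in a Borel way a matrix $P(x)$ whose columns are unit vectors along $x_1$ and $x_2$, at an angle $\theta\le\pi/2$. It equals $\big(\begin{smallmatrix}1&\cos\theta\\0&\sin\theta\end{smallmatrix}\big)$ up to an orthogonal factor on the left. If $x'$ has angle $\theta'$, then, up to orthogonal factors, $P(x')P(x)^{-1}$ equals
\[
\begin{pmatrix} 1 & (\cos\theta'-\cos\theta)/\sin\theta \\ 0 & \sin\theta'/\sin\theta \end{pmatrix} .
\]
Since $1-\sin\le\cos\le1$ on $[0,\pi/2]$, every entry has absolute value at most $\max(1,\sin\theta'/\sin\theta)$. Therefore,
\begin{equation}\label{e.frames}
\|P(x')P(x)^{-1}\| \le 4\cdot2^{|k_i-k_j|} \quad \text{for } x\in\X_i, \ x'\in\X_j \, .
\end{equation}

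Take $f \colon \Omega\to\X$ that pushes $\mu|_{[\ell=j]}$ onto $\eta|_{\X_j}$ for each $j$, so that $f_*\mu=\eta$. Define
\[
Q \coloneqq P\circ f \, , \qquad \phi \coloneqq \frac{\mathbf{1}_{[\ell=0]}}{p_0} \, , \qquad \Delta \coloneqq \begin{pmatrix} e^{r_1\phi}&0\\0&e^{r_2\phi}\end{pmatrix} ,
\]
and
\[
F \coloneqq (Q\circ T)\,\Delta\,Q^{-1} = \big((Q\circ T)\,Q^{-1}\big)\,\big(Q\Delta Q^{-1}\big) \, .
\]
The first factor on the right and its inverse are bounded by \eqref{e.frames}. The second factor is the identity unless $f\in\X_0$, and $P^{\pm1}$ is bounded on $\X_0$. This proves \eqref{e.size}.

The matrix $F(\omega)$ sends the $i$-th column of $Q(\omega)$ to $e^{r_i\phi(\omega)}$ times the $i$-th column of $Q(T\omega)$. These columns are unit vectors and $\int\phi\,d\mu=1$. By Birkhoff's theorem, the limit in \eqref{e.oseledets} equals $r_i$ on the $i$-th line of the pair $f(\omega)$. So, if $F$ is log-integrable, its exponents are $r_1,r_2$ and $(\E_1,\E_2)=f$.
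\end{proof}

\subsection{Flexibility for general and for bounded cocycles}

If there are only finitely many shells $\X_j$, then any $\ell$ with distribution $(p_j)$ yields a bounded $F$ in Lemma~\ref{l.cocycle}, and both theorems follow. (Here and below, we set $F=\mathrm{Id}$ on the null set where our bounds fail.) So assume that there are infinitely many shells. Let $\ell$ be given by Lemma~\ref{l.labels}, and $F$ by Lemma~\ref{l.cocycle}. Since $|\ell\circ T-\ell|\le1$, we have
\begin{equation}\label{e.final}
\|F^{\pm1}\| \le C\,2^{k_j-k_{j-1}} \ \text{ on } C_j \, , \qquad \|F^{\pm1}\|\le C \ \text{ outside } \textstyle\bigcup_j C_j \, .
\end{equation}
The numbers $\epsilon_j \ge \mu(C_j)$ are still at our disposal.

\begin{proof}[Proof of Theorem~\ref{t.flexible}]
As $N$ is bounded on compact sets, the quantity $M(t) \coloneqq \sup\{N(g) : \|g^{\pm1}\|\le C\,2^t\}$ is finite for each $t \ge 0$. By \eqref{e.final}, $N\circ F$ is dominated by a function whose integral is at most
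\[
M(0)+\sum_{j\ge1} M(k_j-k_{j-1})\,\epsilon_j \, .
\]
Choose the $\epsilon_j$ so that this is finite. The lower bound on $N$ then makes $F$ log-integrable, so $F$ realizes $(r_1,r_2,\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.bounded}]
Let $\epsilon$ be as in the definition of bounded gap. For $j \ge 1$, $x\in\bigcup_{i\ge j}\X_i$, and $y\in\bigcup_{i<j}\X_i$, we have $s(x)<2^{1+k_{j-1}-k_j}s(y)$. It follows that $2^{k_j-k_{j-1}}<2/\epsilon$ for all $j \ge 1$. By \eqref{e.final}, $F^{\pm1}$ is bounded for any choice of the $\epsilon_j$, and so $F$ realizes $(r_1,r_2,\eta)$.
\end{proof}

\section{Conclusions and comments}\label{s.comments}

Several ideas above come from \cite{BL}. In Section~\ref{s.iid}, these are the triangular example, the use of time reversal and of the independence of $\E_1$ and $\E_2$, and the link between the second moment and $\sup_n(\psi_n-cn)$, whose easy half underlies Lemma~\ref{l.series}. In Section~\ref{s.general}, they are the plan of moving slowly through $\X$, the use of the distance to a set along orbits, and the form of the cocycle in Lemma~\ref{l.cocycle}. The simplifications come from the restart inequality \eqref{e.restart} and from the sorting in Lemma~\ref{l.labels}.

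Restarting at a stopping time that may be infinite is a classical device, familiar from the ladder decomposition of the maximum of a random walk \cite[Chapter~XII]{Feller}. The event $[\tau=\infty]$ can be viewed as a rudimentary relative of the pivotal times of Gou\"ezel \cite{Gouezel} and P\'eneau \cite{Peneau}. Lemma~\ref{l.tail} is in the spirit of Krengel's examples of arbitrarily slow convergence in the ergodic theorem \cite{Krengel}.

Working with $\lambda_1>\lambda_2$ and no irreducibility assumption is the point of view of Aoun and Guivarc'h \cite{AG}, who obtain H\"older regularity of the stationary measure under an exponential moment. See also the recent work of Barrientos and Malicet \cite{BM}.

For strongly irreducible $\nu$, the conclusion of Proposition~\ref{p.uniform} is contained in \cite[Proposition~4.5]{BQ}, and P\'eneau \cite{Peneau} has shown that a first moment then suffices. Our argument does not recover this improvement. It cannot, since it applies equally to triangular matrices, where Theorem~\ref{t.nonintegrable} shows that a first moment is not enough.

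\end{document}
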